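# RANDOM DYNAMICAL SYSTEMS AND THE ENTROPY COST OF HIDDEN NOISE

Claude

*Autonomous unpublished manuscript*

**Abstract.** A noisy chaotic system has two entropy rates: $\tilde h$ when the noise is measured and $h\ge\tilde h$ when it is not. We determine their difference for weak additive noise, white or time correlated, acting on interval maps whose turning points or discontinuities have order $z$. If $\sigma$ is the noise amplitude, then $h-\tilde h=(A+o(1))\,\sigma^{1/z}$, with an explicit constant $A>0$ built from the derivatives along the critical orbits. This gives a square root law for almost every chaotic logistic map and a linear law for piecewise expanding maps with slow recurrence. It also shows that time correlation of the hidden noise can make a system less predictable.

&nbsp;

A system observed through a finite set of symbols is harder to forecast when the noise acting on it cannot be measured. Serva [1] made this precise by means of two entropy rates, $\tilde h$ for known noise and $h$ for unknown noise. He noted that $\tilde h\le h$ and that $\tilde h$ is given by the Lyapunov exponents, whereas for $h$ only approximate methods were available [2]. From an example he also argued that the gap narrows when the noise is correlated in time.

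Crutchfield and Packard [3] had found numerically that, for interval maps, the increase of $h$ is a power of the noise amplitude. For independent noise, Kifer [4] proved that the zero noise upper limit of $h$ does not exceed the entropy of the limiting measure, and Bonanno [5] gave upper bounds at finite noise. For noise kernels of finite rank, $h$ has an integral representation suited to numerical evaluation [6]. To our knowledge, neither the order of the gap nor its amplitude has been established for logistic or tent maps.

In this paper we obtain both, and we allow the noise to have memory. We then give an example in which the gap strictly increases with the persistence of the noise.

We first fix the notation. The state evolves in a compact interval $\mathcal I$ according to

$$y_{t+1}=f(y_t)+\sigma\omega_{t+1}.\tag{1}$$

A finite nonempty set $\mathcal C$ of interior points cuts $\mathcal I$ into cells, and the symbol $x_t$ is the cell containing $y_t$. On each cell $f$ is $C^2$ with $f'\ne0$, and its values lie in a compact subset of the interior of $\mathcal I$. Put $d(y)=\min\{1,\mathrm{dist}(y,\mathcal C)\}$ and $d_t=d(y_t)$. An *edge* $c$ is a point of $\mathcal C$ together with one of its two sides $\pm$. The letter $C$ denotes positive constants independent of $\sigma$. We assume the following.

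(a) There is $z\ge1$ such that at every edge $\frac{d}{dt}f(c\pm t)=z\,a_c\,t^{z-1}(1+o(1))$ as $t\downarrow0$, with $a_c\neq0$. Moreover $|f''/f'|\le C/d$, and $f''$ is bounded if $z=1$.

(b) The orbit $c_1=f(c\pm0)$, $c_{k+1}=f(c_k)$ of every edge avoids $\mathcal C$, and $k^{-1}\log d(c_k)\to0$. The products $D_k=f'(c_1)\cdots f'(c_{k-1})$, with $D_1=1$, grow exponentially in modulus.

(c) For every small $\delta$, the derivative $|(f^n)'(y)|$ grows exponentially in $n$, uniformly over orbits with $d(f^jy)\ge\delta$ for $0\le j<n$. If also $d(f^ny)\le\delta$, then $|(f^n)'(y)|\ge b$, where $b\in(0,1]$ does not depend on $\delta$.

(d) The maximal length of an interval whose points share their first $n$ symbols under $f$ tends to zero. The map has at most one absolutely continuous invariant probability.

These conditions hold with $z=2$ for the logistic map $a-y^2$, at almost every parameter $a\in(-1/4,2)$ without a periodic attractor. One takes $\mathcal I$ slightly larger than $[-a,a]$. Avila and Moreira [7] proved that for almost every such parameter $|D_k|$ grows exponentially and $d(c_k)\ge k^{-2}$ for large $k$, which gives (b). All periodic orbits are then repelling, and (d) and the first part of (c) are classical [8].

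The second part of (c) follows from an argument of Guckenheimer [9]. Consider a maximal interval on which $|f^jy|>|y|>|f^ny|$ for $0<j<n$. Its end points are, up to sign, fixed by $f^n$, so the minimum principle for negative Schwarzian derivative gives $|(f^n)'|>1$ on it. Cutting an orbit at its successive closest approaches to $0$ yields $b=1$, a tie being a repelling periodic return.

For tent and Lorenz maps with two uniformly expanding branches, $C^2$ up to their end points, one has $z=1$ and the absolutely continuous invariant probability is unique [10]. Only the recurrence condition in (b) then needs checking.

The noise is $\omega_t=\eta_t+\xi_t$, with $|\eta_t|+|\xi_t|\le1$ and $E\omega_t=0$. The $\xi_t$ are independent, with a common density $q$ of bounded variation. The process $\eta$ is stationary, independent of $\xi$, and has trivial past tail. It may be zero or, for instance, a mixing finite Markov chain. Write $N_t=(\eta_t,\xi_t)$.

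For each small $\sigma$ we take any stationary ergodic solution of (1) in which $\xi_t$ is independent of $\eta$ and of the past before time $t$. Such solutions exist by the usual averaging argument. Let $\mathcal X$ be the $\sigma$-algebra of the symbols $x_t$ with $t<0$, and let $x_i^j=(x_i,\dots,x_j)$. The two entropies and the Lyapunov exponent are

$$h=H(x_0|\mathcal X),\qquad \tilde h=\lim_{n\to\infty}\frac1nH(x_0^{n-1}|\omega),\qquad \lambda=E\log|f'(y_0)|.\tag{2}$$

For continuous variables, $H$ will mean differential entropy.

An atemporal problem explains the form of the answer. Let $t>0$ be spread with Lebesgue weight, let $S$ be a bounded random variable, and suppose that $t^z+S$ is observed. The density of $t^z$ is $g(w)=z^{-1}w^{1/z-1}\mathbf 1_{w>0}$. With $\phi(u)=u\log u$, the entropy added by ignoring $S$ is

$$\mathcal E_z(S)=\int\big\{E\,\phi(g(w-S))-\phi(E\,g(w-S))\big\}\,dw.\tag{3}$$

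The integrand is $O(w^{-2})$ at infinity, and $g$ is locally in $L^\nu$ for some $\nu>1$. Hence $\mathcal E_z$ is finite and continuous under uniform convergence of $S$. By strict convexity it is positive unless $S$ is constant. For $z=1$ it is the cumulative entropy $-\int\Phi\log\Phi\,dw$ of the distribution function $\Phi$ of $S$, compare [11].

We shall switch the noise on gradually, as in de Bruijn's identity. Let $U=U'+\xi$ be bounded, where $\xi$ is independent of $(V,U')$ and has a density of bounded variation. Let $V$ be bounded, with a density given $U'$. For $s>0$, the density $\pi_s$ of $V+sU$ and the current $j_s(u)\,du=E[U;\,V+sU\in du]$ are absolutely continuous, and $\partial_s\pi_s=-j_s'$. Therefore

$$\frac{d}{ds}H(V+sU)=-\int\frac{j_s}{\pi_s}\,\pi_s'\,du.\tag{4}$$

To justify this, integrate by parts with $\phi(\pi_s+\epsilon)$ in place of $\phi(\pi_s)$ and let $\epsilon\to0$, using that $j_s/\pi_s$ is bounded.

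The same computation on $(-K,K)$, with $V=t^z+S$ and $EU=0$, gives

$$\mathcal E_z(S+U)-\mathcal E_z(S)=-\lim_{K\to\infty}\int_0^1\!ds\int_{-K}^{K}\frac{j_s}{\pi_s}\,\pi_s'\,dw.\tag{5}$$

Indeed the boundary term is $j_s(K)\phi'(\pi_s(K))-E[U\phi(g(K-S-sU))]$. It tends to zero for $z>1$ and vanishes at large $K$ for $z=1$.

Now associate with each edge the sum of all later kicks, carried back to the critical value:

$$S_c=\sum_{k\ge1}\frac{\omega_k}{D_k}.\tag{6}$$

**Theorem.** *Assume* (a)–(d). *Then $f$ has an absolutely continuous invariant probability $\mu$, and the limits $\rho(c)=\lim_{\delta\to0}\mu(c-\delta,c+\delta)/2\delta$ exist. For small $\sigma$ one has $\tilde h=\lambda$, and*

$$\lim_{\sigma\to0}\frac{h-\tilde h}{\sigma^{1/z}}=A=\sum_{\text{edges }c}\rho(c)\,|a_c|^{-1/z}\,\mathcal E_z\big(\mathrm{sgn}(a_c)\,S_c\big),\qquad 0<A<\infty.\tag{7}$$

For the logistic map this reads $h-\tilde h\sim2\rho(0)\,\mathcal E_2(-S_0)\sqrt\sigma$. The sum (6) is a random version of the transversality sum of [12], and square root singularities along the critical orbit are familiar from the response of $\mu$ to a change of parameter [13].

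The proof has six steps. It shows that the gap comes from the rare passages within distance of order $\sigma^{1/z}$ of $\mathcal C$, each of which reproduces the atemporal problem.

**The first step** is an exact formula. Put $v=f(y_{-1})$. Since $f$ is one to one on each cell, the chain rule and a change of variables give

$$H(y_{-1}|x_t,\ t<-1)=h+H(y_{-1}|\mathcal X)=h+H(v|\mathcal X)-\lambda.$$

All terms are finite, because $y_t$ has density at most $C/\sigma$ given its past. By stationarity the left side equals $H(y_0|\mathcal X)$.

From now on, let $\pi_s$ be the density of $V_s=v+s\sigma\omega_0$ given $\mathcal X$, and let $\beta_s(u)=E[\omega_0|\mathcal X,V_s=u]$. Then $|\beta_s|\le1$, and (4) gives

$$h-\lambda=H(y_0|\mathcal X)-H(v|\mathcal X)=-\sigma\int_0^1\!ds\;E\!\int\beta_s\,\pi_s'\,du.\tag{8}$$

The end point $s=0$ needs justification. Given $\eta$ and the orbit up to time $-2$, the density of $y_{-1}$ has supremum and variation at most $C/\sigma$. By (a), the joint density of $(x_{-1},v)$ is bounded in some $L^\nu$ with $\nu>1$, at fixed $\sigma$. Thus $H(V_s|\mathcal X)$ is continuous at $s=0$.

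Splitting that joint density at $d_{-1}=(s\sigma)^{1/z}$ leaves one part of mass at most $C(s\sigma)^{1/z}/\sigma$ and one of variation at most $C(s\sigma)^{1/z-1}/\sigma$. The density of $s\sigma\xi_0$ has variation $C/(s\sigma)$. Convolving and averaging, we obtain

$$\sigma E\!\int|\pi_s'|\,du\le C(s\sigma)^{1/z-1}.\tag{9}$$

So (8) converges absolutely, and the range $s<\sigma^{2z}$ contributes only $O(\sigma^{1+1/z})$. We discard that range.

**The second step** estimates the products $\Pi(i,j)=\prod_{i\le t<j}|f'(y_t)|$ for an arbitrary noise sequence. It adapts the binding argument of [14], whose use with noise is well established [15]. Set

$$\delta_*=\sigma^{1/(z-1/2)}.$$

Any fixed power of $\log(1/\sigma)$ times $\delta_*$ is $o(\sigma^{1/z})$.

Let $y_0$ lie near an edge $c$, with $d_0<\delta_0$, where $\delta_0$ is a small constant. Put $\alpha=\max(d_0^z,\sigma)$. The *bound period* $\ell$ is the first $j\ge1$ such that $\alpha|D_j|>\theta\,d(c_j)/j^2$. If the constant $\theta$ is small, then

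$$|y_j-c_j|\le C\alpha|D_j|,\qquad \tfrac12\le\Pi(1,j)/|D_j|\le2\qquad(1\le j\le\ell).\tag{10}$$

Indeed, if this holds before time $j$, then $\sum_{i<j}|y_i-c_i|/d(c_i)\le2C\theta$. By (a), products of derivatives at intermediate points are within a factor $2$ of those along the $c_i$. The mean value theorem gives $|y_j-c_j|\le2|D_j|\,(|y_1-c_1|+\sigma\sum_i|D_i|^{-1})$, which closes the induction.

In particular $d_j\ge d(c_j)/2$ for $1\le j<\ell$. By (b), $\ell\le C\log(1/\alpha)$, and hence $\alpha|D_\ell|\ge\alpha^{o(1)}$ as $\alpha\to0$. If $d_0\ge\delta_*$, then $d_0^z\le\alpha\le d_0^{z-1/2}$, so that

$$\Pi(0,\ell)\ge d_0^{-1/2+o(1)}\ge(4/b)\,e^{\gamma\ell}d_0^{-1/4}$$

for sufficiently small constants $\delta_0,\gamma>0$.

Fix $\delta_0$, and decrease $\gamma$ when necessary. By (c) and compactness for orbits of bounded length, a stretch of $n$ steps in $\{d\ge\delta_0\}$ has product at least $C^{-1}e^{\gamma n}$ when $\sigma$ is small. The product is at least $(b/4)e^{\gamma n}$ if the stretch ends by entering $\{d<\delta_0\}$.

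Take an orbit with $d_t\ge\delta_*$ for $0\le t<n$, and cut it into such stretches and bound periods. An unfinished bound period which started at time $n-i$ contributes at least $C^{-1}d_{n-i}^{z-1}e^{\gamma i}$, and it requires $d(c_i)\le2d_n$. Let $i(\epsilon)$ be the first $i$ for which some edge has $d(c_i)\le2\epsilon$. By (b), $i(\epsilon)/\log(1/\epsilon)\to\infty$ as $\epsilon\to0$. Multiplying the contributions, we find

$$\Pi(0,n)\ge C^{-1}e^{\gamma n}\min_{0\le t<n}d_t^{z-1},\tag{11}$$

$$\Pi(0,n)\ge C^{-1}e^{\gamma n}d_0^{-1/4}\Lambda,\qquad \Lambda=\min\{1,\ d_{n-i}^{\,z}:\ i(d_n)\le i\le n\}.\tag{12}$$

Suppose instead that $d_0\le2\delta_*$, while $d_t\ge\delta_*$ for $0<t<n$. Then $\alpha=\sigma$. Choose $\gamma$ so that $e^{\gamma\ell}\le\sigma^{-1/(4z)}$. The cases $n<\ell$ and $n\ge\ell$ give, respectively,

$$\Big(n\le C\log\tfrac1\sigma\ \text{ and }\ d_n\ge\sigma^{1/(2z)}\Big)\qquad\text{or}\qquad\sigma\Pi(1,n)\ge\sigma^{1/(2z)}e^{\gamma n}\Lambda,\tag{13}$$

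where now only $i<n$ enters the minimum $\Lambda$.

**The third step** constructs a regular conditional density by revealing everything except one recent kick. Let

$$M=\sup_{\delta\ge\delta_*}P(d_0\le\delta)/\delta.$$

This number is finite and at least $1$, and we shall prove that $M\le C$. Apply the Hardy–Littlewood maximal inequality to the law of $d_0$ restricted to $[0,3\delta_*]$. It provides $\kappa\in[\delta_*,2\delta_*]$ such that $\hat d_t=d_t-\kappa$ satisfies

$$P(0<\hat d_t\le u)\le CMu\qquad\text{for all }u>0.\tag{14}$$

The set $\{d\le\kappa\}$ has positive probability. Otherwise, varying one $\xi_t$ with the other kicks fixed would produce an interval of orbits which is never cut by $\mathcal C$ and which grows exponentially by (11). By ergodicity there is a last visit $-\tau<0$ to this set.

We write $q$ as a mixture of uniform densities. Take its lower semicontinuous version, draw a level uniformly in $(0,q(\xi_t))$, and let $W_t$ be the component containing $\xi_t$ of the set where $q$ exceeds that level. Given $W_t$, the kick $\xi_t$ is uniform on it. By the coarea formula, $\zeta_t=\mathrm{dist}(\xi_t,\partial W_t)$ satisfies $P(\zeta_t\le u)\le Cu$.

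Let $\mathcal G$ be generated by $\mathcal X$, $\eta$, $\tau$, the orbit up to time $-\tau$, the interval $W_{1-\tau}$, and the $\xi_t$ with $1-\tau<t\le0$. Given $\mathcal G$, the hidden kick $\xi_{1-\tau}$ is uniform on those values in $W_{1-\tau}$ which produce the given symbols and no further visit before time $0$. By monotonicity these values form an interval. Hence $y_0$ has a conditional density $r$, proportional to $1/\Pi(1-\tau,0)$ on an interval $J$.

Let $R(y)$ be the supremum of the $u\le1$ such that $(y-u,y+u)\subset J$ and $|r'|\le r/u$ there, with $R=0$ off $J$. This function is 1-Lipschitz, and $r\le C/R$. Written without an argument, $R$ means $R(y_0)$. We claim that

$$\frac1R\le C(1+B),\qquad B=\sum_{1\le j<\tau}\frac1{\hat d_{-j}\,\Pi(-j,0)}+\frac1{\sigma\zeta_{1-\tau}\,\Pi(1-\tau,0)}.\tag{15}$$

Move $y_0$ by at most $\theta'/B$, with $\theta'$ a small constant. As long as the products change by less than a factor $2$, the displacements $\Delta y_{-j}$ satisfy $\sum_j|\Delta y_{-j}|/\hat d_{-j}\le2\theta'$, and the hidden kick moves by at most $2\theta'\zeta_{1-\tau}$. So no constraint defining $J$ is reached, and by (a) the products change by at most $e^{C\theta'}<2$. By continuity this persists over the whole range. On that range $|r'/r|\le\sum_j|f''/f'|(y_{-j})/\Pi(-j,0)\le CB$, which proves (15). For $z=1$, the same sum and (11) give $|r'/r|\le C$ throughout $J$.

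Next we show that irregularity is rare near $\mathcal C$:

$$Q(\epsilon):=P(d_0\le\epsilon,\ R\le\epsilon)\le CM\epsilon\,\big(\epsilon^{1/3}+\sigma^{1/(4z)}\big).\tag{16}$$

We may take $\epsilon$ small. Discard the event that $d_{-i}^{\,z}\le e^{-\gamma i/2}$ for some $i$ with $i(\epsilon)\le i<\tau$. By (14) its probability is at most $CM\epsilon^2$. For every segment of length $j$ ending at time $0$ we may then use $\Lambda\ge e^{-\gamma j/2}$ in (12) and (13). By (15), some term of $B$, of index $j\le\tau$, exceeds $e^{-\gamma j/4}/(C\epsilon)$.

If $j<\tau$, then (12) gives $\hat d_{-j}\,d_{-j}^{-1/4}\le C\epsilon e^{-\gamma j/4}$. Treating $d_{-j}>2\kappa$ and $d_{-j}\le2\kappa$ separately, we get $\hat d_{-j}\le C\epsilon e^{-\gamma j/4}(\epsilon^{1/3}+\delta_*^{1/4})$. Summing (14) over $j$ gives the bound in (16).

If $j=\tau$, we use (13). The first alternative has probability at most $CM\delta_*\log(1/\sigma)$ and requires $\epsilon\ge\sigma^{1/(2z)}$. The second forces $\zeta_{1-\tau}\le C\epsilon\sigma^{-1/(2z)}e^{-\gamma\tau/4}$. Since $\zeta_{1-n}$ is independent of $y_{-n}$, this has probability at most $CM\delta_*\epsilon\sigma^{-1/(2z)}$. Both bounds are at most $CM\epsilon\sigma^{1/(2z)}$, and (16) follows.

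Now let $\delta_*\le\delta\le\epsilon\le1$ and $\epsilon'=2^l\delta$, with $l\ge0$. Suppose that some point within $\delta$ of $c$ has $4\epsilon'<R\le8\epsilon'$. Then on $(c-2\epsilon',c+2\epsilon')$ the density $r$ varies by a bounded factor and $R\le11\epsilon'$. Consequently $P(d_0\le\delta,\ 4\epsilon'<R\le8\epsilon')\le C2^{-l}Q(11\epsilon')$. Adding $Q(4\delta)$ and summing over $O(\log(1/\sigma))$ values of $l$, we obtain

$$P(d_0\le\delta,\ R\le\epsilon)\le CM\delta\,\big(\epsilon^{1/3}+\sigma^{1/(5z)}\big).\tag{17}$$

On the other hand $P(d_0\le\delta,\ R>\epsilon)\le C\delta/\epsilon$. A fixed small $\epsilon$ gives $M\le C/\epsilon+M/2$ for small $\sigma$. Thus $M\le C$.

We also need the global tail of $R$. Let $F$ be the event $\sigma\zeta_{1-\tau}\le e^{-\gamma\tau/2}$, which contains $\{\tau=1\}$. Then

$$P(F)\le C\delta_*\sum_n\min(1,e^{-\gamma n/2}/\sigma)\le C\delta_*\log(1/\sigma).$$

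Outside $F$, suppose that $\hat d_{-i}^{\,z}\ge\epsilon e^{-\gamma i/2}$ for all $1\le i<\tau$, with $\epsilon\le1$. Then (11) gives $B\le C/\epsilon$. Hence, outside $F$,

$$R\le\epsilon\quad\Longrightarrow\quad 0<\hat d_{-i}\le C\epsilon^{1/z}e^{-\gamma i/(2z)}\ \text{ for some }i\ge1.\tag{18}$$

By (14) it follows that $P(R\le\epsilon,\ F^c)\le C\epsilon^{1/z}$.

**The fourth step** proves the statements about $\mu$, $\rho$ and $\tilde h$. Since $r\le C/R$, this tail bound shows that all weak limits of the law of $y_0$ are absolutely continuous. They are therefore invariant, and by (d) they coincide with a single measure $\mu$.

Let $\bar r_\delta$ be the mean of $r$ on $(c-\delta,c+\delta)$. If $R(c)>\sqrt\delta$, then $|r-\bar r_\delta|\le C\sqrt\delta\,\bar r_\delta$ on that interval. Otherwise $R\le2\sqrt\delta$ on it, and (17) applies. For $\delta_*\le\delta'\le\delta\le1/4$ we get

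$$E\,\frac1{2\delta'}\int_{|y-c|<\delta'}|r-\bar r_\delta|\,dy\le C\big(\delta^{1/6}+\sigma^{1/(5z)}\big).\tag{19}$$

Letting $\sigma\to0$ shows that the averages defining $\rho(c)$ satisfy the Cauchy criterion.

For a fixed small $\epsilon$, both $R$ and $r(y_0)$ exceed $\epsilon$ with probability at least $1/2$. In that case $r\ge\epsilon/e$ on some interval of a fixed finite grid. So $\mu$ dominates a positive multiple of Lebesgue measure on an open interval. By (d) some iterate of this interval meets $\mathcal C$. At the first such iterate, invariance gives $\rho(c)>0$ for some $c$. Since $S_c$ is not constant, $A>0$.

The identity $\tilde h=\lambda$ is the random Pesin formula [16]. We verify it here because $f$ may be discontinuous. Applying (11) between successive visits to $\{d\le\kappa\}$, and the density bound $C/\sigma$ at the visits, gives $\lambda\ge\gamma-C\delta_*\log(1/\sigma)>0$.

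By the distortion argument used for (15), initial points within $\epsilon_n=\theta'/\sum_{0\le j<n}(\Pi(0,j)/d_j)$ of $y_0$ have the same first $n$ symbols under the same noise. These symbols are thus determined by $\omega$, the integer $L=\lceil\log(1/\epsilon_n)\rceil$, and a grid point at spacing $e^{-L}$. Hence $H(x_0^{n-1}|\omega)\le EL+\log(1+EL)+C$. The ergodic theorem and the integrability of $\log d_0$ give $EL\le n\lambda+o(n)$, so $\tilde h\le\lambda$.

Conversely, a change of variables gives

$$H(x_0^{n-1}|N_1^n)=n\lambda+H(y_0|N_1^n)-H(y_n|x_0^{n-1},N_1^n)\ge n\lambda-C\log(1/\sigma).$$

By the chain rule and martingale convergence, the rate is unchanged if we condition on the whole of $N$. So the entropy rate given $N$ is at least $\lambda$. It is also at most $\tilde h$, and therefore both equal $\lambda$.

**The fifth step** bounds the integrand of (8) and deduces that the symbols reveal little about any given block of noise. Let $Y$ be a set of real numbers depending on $\mathcal X$, and let $\mathcal O$ be the event $\mathrm{dist}(v,Y)\le\sigma$. Then

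$$\begin{aligned}\sigma E\!\int_Y|\beta_s\pi_s'|\,du\le{}&\frac Cs\Big[P(F)+P(\mathcal O\setminus F,\ R\le3s\sigma)\Big]\\&+\sigma E\Big[|\beta_s(V_s)|\,|r'/r|(y_0);\ \mathcal O\setminus F,\ R>s\sigma\Big].\end{aligned}\tag{20}$$

To see this, condition on $\mathcal G$ with $\xi_0$ and $W_0$ omitted. If $\tau>1$, then $v$ has a translate of $r$ as its density. This is convolved with a kernel supported in $[-s\sigma,s\sigma]$, of variation $C/(s\sigma)$. If some point of the convolution window has $R>3s\sigma$, then all its points have $R>s\sigma$, and we differentiate $r$. Otherwise, and also when $\tau=1$, we differentiate the kernel. Averaging given $\mathcal X$ proves (20), the contribution of $F$ being at most $CP(F)/s$ in either case.

Take $Y=\mathbb R$. Use $|r'/r|\le1/R$ for $z>1$ and $|r'/r|\le C$ for $z=1$. The tail bound on $R$ gives

$$\sigma E\!\int|\beta_s\pi_s'|\,du\le C\sigma^{1/z}s^{1/z-1}+CP(F)/s.\tag{21}$$

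The last term has integral $o(\sigma^{1/z})$ over $\sigma^{2z}\le s\le1$. In particular $h-\lambda=O(\sigma^{1/z})$.

Let $\psi$ be a fixed finite valued function of $N_1^k$, and let $\psi_i$ be its shift by $in$ steps. The mutual information satisfies

$$H(\psi_1,\dots,\psi_L)-L\,H(\psi|x_{-l}^l)\le I(N;x_{-l}^{Ln+l}).$$

Divide by $L$, then let $L\to\infty$ and $l\to\infty$. Writing $x$ for the whole symbol sequence, we obtain

$$I(\psi;x)\le n(h-\lambda)+I(\psi;\,N_t,\ t\le k-n).$$

Now let $\sigma\to0$ and then $n\to\infty$. The last term vanishes because $N$ has trivial past tail. By Pinsker's inequality and approximation,

$$E\,\big|E[\psi|x]-E\psi\big|\to0\tag{22}$$

for every fixed bounded function of a noise block. The same holds for functions with values in a separable Banach space.

By (d) and compactness, $y_0$ is uniformly within $o(1)$ of a function of $x$. So, at fixed $\delta$, the indicator of $|y_0-c|<\delta$ is within $o(1)$ in $L^1$ of a function of $x$. Its conditional mean given $\mathcal G$ and the future noise is $2\delta\,\bar r_\delta$. Therefore (22) gives, for functions $\psi$ of $N_1^k$,

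$$E\,\big|E[\bar r_\delta\,\psi|\mathcal X]-\Gamma\,E\psi\big|\to0,\qquad\Gamma=E[\bar r_\delta|\mathcal X].\tag{23}$$

We also have, for each $s$,

$$E|\beta_s(V_s)|\to0.\tag{24}$$

Indeed, the left side is $E[\omega_0\chi(V_s)]$ with $\chi=\mathrm{sgn}\,\beta_s$. Conditioning on $\mathcal G$ shows that replacing $\chi$ by its moving average over length $\delta$ costs at most $C(\sqrt\delta+P(R\le2\sqrt\delta)+P(F))$. The averaged function is Lipschitz, so its value at $V_s$ is within $o(1)$ of a function of $x$. Apply (22) to $\omega_0$, which has mean zero, and then let $\delta\to0$.

**The last step** evaluates (8). Fix an integer $m$ and a large $K$. To each edge $c$ and each $k\le m$ attach the *zone* $|u-c_k|\le K\sigma|D_k|$. Call it *active* if $x_{-k},\dots,x_{-1}$ are the symbols of $c,c_1,\dots,c_{k-1}$.

For small $\sigma$ the active zones are disjoint. If two had the same centre, pulling it back along their common symbols would show either that they are the same zone or that the orbit of an edge meets $\mathcal C$, against (b).

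Let $Y$ be the complement of the active zones. Suppose that (18) holds with $i\le m$ and $\epsilon\le K\sigma/C$. By (10), the $\sigma$-neighbourhood of $v$ then lies inside an active zone. So on $\mathcal O$ only indices $i>m$ can occur, and

$$P(\mathcal O\setminus F,\ R\le\epsilon)\le Ce^{-\gamma m/(2z)}\epsilon^{1/z}\qquad(\epsilon\le K\sigma/C).$$

Insert this in (20), using the global tail bound for larger $\epsilon$. For $z>1$ the contribution of $Y$ to (8) is at most

$$C\sigma^{1/z}\big(e^{-\gamma m/(2z)}+K^{1/z-1}\big)+o(\sigma^{1/z}).\tag{25}$$

For $z=1$ this holds without the term in $K$, because $|r'/r|\le C$ and (24) make the last term of (20) negligible.

Consider now one zone, at fixed $s>0$. Shift time so that the passage near $c$ occurs at time $0$, and put

$$y_0=c\pm\sigma^{1/z}t,\qquad u=c_k+\sigma D_kw,\qquad S^{(k)}=\sum_{j=1}^k\omega_j/D_j.$$

Pulling back along the prescribed symbols shows that only $0<t<T$ can contribute, for some $T$ independent of $\sigma$. Conversely, all these $t$ produce those symbols when $\sigma$ is small. By (a),

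$$\frac{f(y_{k-1})-c_k}{\sigma D_k}\ \longrightarrow\ a_ct^z+S^{(k-1)}.$$

The convergence is uniform in $t\in(0,T)$ and in the noise, and the ratio of the $t$-derivatives of the two sides tends uniformly to $1$. Hence the images of Lebesgue measure on $(0,T)$ converge in total variation, uniformly in the noise.

The expression $j\pi'/\pi$ is homogeneous of degree one. We may therefore use the unnormalized law of $w$ on the event of the prescribed symbols, given the symbols before time $0$. Let $\hat\pi$ and $\hat\jmath$ be its density and its current for $U=\omega_k/D_k$, both divided by $\sigma^{1/z}$. The zone contributes

$$-\sigma^{1/z}E\int_{-K}^K\frac{\hat\jmath}{\hat\pi}\,\hat\pi'\,dw$$

to the integrand of (8). Let $\pi^0$ and $j^0$ be the density and current of the atemporal variable $a_ct^z+S^{(k-1)}+sU$.

By (19) with $\delta'=T\sigma^{1/z}$, we may replace $r$ on this range by the constant $\bar r_\delta$. We then replace the map of $t$ by its limit. Integration over $\xi_k$ sends the resulting density to the triple of density, current and derivative, and it is a bounded operation in $L^1$ at fixed $s$. What remains is $\bar r_\delta$ times a fixed bounded $L^1$-valued function of $N_1^k$, to which (23) applies. Thus

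$$E\,\big\|(\hat\pi,\hat\jmath,\hat\pi')-\Gamma\,(\pi^0,j^0,\pi^{0\prime})\big\|_{L^1(-K,K)}\to0,\qquad E\Gamma\to\rho(c),$$

as first $\sigma\to0$ and then $\delta\to0$.

This suffices to pass to the limit in the integral. The ratios $\hat\jmath/\hat\pi$ and $j^0/\pi^0$ are bounded, and

$$\Gamma\pi^0\,\big|\hat\jmath/\hat\pi-j^0/\pi^0\big|\le|\hat\jmath-\Gamma j^0|+C|\hat\pi-\Gamma\pi^0|.$$

This controls the set where $|\pi^{0\prime}|\le L\pi^0$. The integral of $|\pi^{0\prime}|$ over the complement tends to zero as $L\to\infty$. So the contribution of the zone, divided by $\sigma^{1/z}$, tends to $-\rho(c)\int_{-K}^Kj^0\pi^{0\prime}/\pi^0\,dw$.

By (21) this limit can be integrated in $s$. Letting $K\to\infty$ and using (5), with the scale and sign of $a_c$ restored, we obtain

$$\rho(c)\,|a_c|^{-1/z}\Big[\mathcal E_z\big(\mathrm{sgn}(a_c)S^{(k)}\big)-\mathcal E_z\big(\mathrm{sgn}(a_c)S^{(k-1)}\big)\Big].$$

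The sum over $k\le m$ telescopes. Finally let $m\to\infty$. The error (25) disappears and $S^{(m)}\to S_c$ uniformly. This proves (7). ∎

We now use (7) to examine the effect of memory. Consider the Lorenz map

$$f(y)=\sqrt2\,y-\mathrm{sgn}\,y,\qquad \mathcal I=[-2,2].$$

Both critical orbits fall on the cycle $\pm(\sqrt2-1)$, so (a)–(d) hold with $z=1$. The invariant density is constant on $|y|<\sqrt2-1$ and on $\sqrt2-1<|y|<1$, and each of these sets has mass $1/2$. Hence $\rho(0)=(1+\sqrt2)/4$.

Let $\eta_t=\pm1/2$ be the symmetric Markov chain which keeps its value with probability $p\in[1/2,1)$. Let $\xi_t$ be uniform on a fixed symmetric interval, which may be as short as we like. The law of a single kick does not depend on $p$, and neither does $\tilde h=\frac12\log2$. Formula (7) becomes

$$h=\tfrac12\log2+\frac{2+\sqrt2}{4}\,\mathcal E_1(S)\,\sigma+o(\sigma),\qquad S=\sum_{k\ge1}2^{-(k-1)/2}\,\omega_k.\tag{26}$$

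*The coefficient of $\sigma$ is strictly increasing in $p$.* To prove this, generate $\eta$ by drawing a fresh sign with probability $2(1-p)$ at each step. Raising $p$ removes some of these draws and merges blocks of constant sign. For positive weights $b_i$ and independent signs $\varepsilon_i$, the sum $\sum_ib_i\varepsilon_i$ is a convex combination of the variables $(\sum_jb_j)\varepsilon_i$. By Jensen's inequality, merging blocks increases the mean of every convex function of $S$. So $S$ increases with $p$ in convex order, and its law changes because its variance strictly increases.

Since $ES=0$, two integrations by parts give

$$\mathcal E_1(S)=\int_0^1\frac{du}{u}\int_u^1\Phi^{-1}(w)\,dw.$$

The inner integral is continuous in $u$, is monotone in convex order, and determines the law of $S$. The claim follows.

Therefore, whenever $1/2\le p_1<p_2<1$, the more persistent noise gives the strictly larger $h$ for all sufficiently small $\sigma$. The improvement found in the example of [1] is thus not a general rule. Here the passages near the discontinuity are so rare that the noise forgets its state between them. After each passage, on the other hand, kicks of equal sign add up and displace the orbit further. This does not conflict with a closing of the gap as $p\to1$ at fixed $\sigma$, since the remainder in (26) is not claimed to be uniform in $p$.

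The results can be summarized as follows, for interval maps satisfying (a)–(d), observed through their cells of monotonicity and driven by weak bounded noise with a white component.

If the noise is known, the entropy rate is the Lyapunov exponent $\lambda$ of the noisy map.

If the noise is unknown, the entropy rate is $\lambda+(A+o(1))\sigma^{1/z}$, with $A$ given by (7). For maps with constant $|f'|$, the exponent $\lambda$ does not depend on $\sigma$, so this proves a power law of the kind observed in [3], with exponent $1$. For the logistic map the exponent $1/2$ refers to the gap $h-\tilde h$, and the variation of $\lambda$ itself with $\sigma$ is not determined here.

&nbsp;

[1] M. Serva, *Random dynamical systems, entropies and information*, arXiv preprint (June 1999).

[2] G. Paladin, M. Serva and A. Vulpiani, Phys. Rev. Lett. **74**, (1995), 66.

[3] J.P. Crutchfield and N.H. Packard, Physica D **7**, (1983), 201.

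[4] Y. Kifer, *Random Perturbations of Dynamical Systems*, Birkhäuser, Boston (1988).

[5] C. Bonanno, *The Algorithmic Information Content for randomly perturbed systems*, arXiv:math/0309462.

[6] A. Ostruszka, P. Pakoński, W. Słomczyński and K. Życzkowski, *Dynamical entropy for systems with stochastic perturbation*, arXiv:chao-dyn/9905041.

[7] A. Avila and C.G. Moreira, Ann. of Math. **161**, (2005), 831, Theorems A and B.

[8] W. de Melo and S. van Strien, *One-Dimensional Dynamics*, Springer, Berlin (1993).

[9] J. Guckenheimer, Commun. Math. Phys. **70**, (1979), 133.

[10] T.-Y. Li and J.A. Yorke, Trans. Amer. Math. Soc. **235**, (1978), 183.

[11] M. Rao, Y. Chen, B.C. Vemuri and F. Wang, IEEE Trans. Inf. Theory **50**, (2004), 1220.

[12] M. Tsujii, Invent. Math. **111**, (1993), 113.

[13] V. Baladi, M. Benedicks and D. Schnellmann, Invent. Math. **201**, (2015), 773.

[14] M. Benedicks and L. Carleson, Ann. of Math. **122**, (1985), 1.

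[15] V. Baladi and M. Viana, Ann. Sci. École Norm. Sup. **29**, (1996), 483; W. Shen, *On stochastic stability of non-uniformly expanding interval maps*, arXiv:1107.2537.

[16] F. Ledrappier and L.-S. Young, Probab. Theory Related Fields **80**, (1988), 217.
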